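# A short proof of the just-likely intersection theorem for Hilbert modular surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C,D$ be proper, generically ordinary curves on a Hilbert modular surface modulo a split prime. Asvin G., He and Shankar proved that if one of the curves is ample, then isogenous pairs of points are Zariski dense in $C\times D$. We give a short proof that uses neither the crystalline Tate theorem nor the theory of special divisors. One further paragraph removes the ampleness hypothesis.

## 1. Statement and previous work

Let $F$ be a real quadratic field, let $p=\mathfrak p_1\mathfrak p_2$ be a prime that splits in $F$, and put $k=\overline{\mathbb F}_p$. Fix a fractional ideal $\mathfrak a$ and an integer $N\ge3$ prime to $p$. Let $\mathcal H/\mathbb F_p$ be the moduli scheme of $\mathfrak a$-polarized abelian surfaces with $\mathcal O_F$-action and full level $N$ structure. Write $A$ for the universal abelian surface.

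Points are $k$-points. A curve in $\mathcal H_k$ is *generically ordinary* if each of its irreducible components contains an ordinary point.

**Theorem.** *Let $C,D\subset\mathcal H_k$ be proper, generically ordinary curves. Then the set*
$$I=\{(x,y)\in C\times D:\ \text{there is an $\mathcal O_F$-linear isogeny } A_x\to A_y \text{ of $p$-power degree}\}$$
*is Zariski dense in $C\times D$. In particular, the points of $C$ isogenous to a point of $D$ are dense in $C$.*

**Previous work.** Chai and Oort [CO, Proposition 7.3] treated a curve and the diagonal in a product of two modular curves. Asvin G. [As] extended this to subvarieties of powers of the modular curve. For intersections with special divisors, see Maulik–Shankar–Tang [MST] and Jiang–Shankar [JS].

With the extra hypothesis that $C$ or $D$ is ample, the Theorem is the main result of Asvin G., He and Shankar [AHS]. Theirs is the only earlier proof I know of. They expected the ampleness hypothesis to be unnecessary.

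**What is new.** The main difficulty is to show that no formal branch of $C$ or $D$ is a coordinate axis of the local deformation space. In [AHS] this takes a local-to-global splitting lemma for $p$-divisible groups and de Jong's crystalline Tate theorem [dJ]. That argument excludes curves with extra endomorphisms, for which [AHS] appeal to [MST].

We replace all three ingredients by a pigeonhole argument and a comparison of two degrees (Lemmas 1 and 2). These apply to all the curves at once. We also do without the description of the non-ordinary locus in [BG], and without any local computation along that locus. Finally, we remove the ampleness hypothesis. Properness is still assumed.

**Borrowed ideas.** The comparison of global and local intersection numbers under Frobenius comes from [CO]. The use of partial Frobenius and product coordinates in this problem, and of Frobenius orbits to obtain density, comes from [AHS]. Producing an endomorphism from a finiteness statement is Tate's device [Ta], which Zarhin used over function fields. Section 4 follows Grothendieck's version [Gr] of the Mattuck–Tate proof of the Riemann hypothesis for curves.

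## 2. Standard facts

### The surface

We use the following classical facts [Ra, DP, Ch, Go].

* The surface $\mathcal H$ is smooth. Changes of level structure permute the components of $\mathcal H_k$ transitively.
* Each component $X$ is the complement of finitely many cusps in a normal projective surface $X^*$, on which the Hodge line bundle $\omega$ is ample.
* The Hasse invariant is a section of $\omega^{p-1}$ that does not vanish at the cusps.

To prove the Theorem we may assume that $C$ and $D$ are irreducible. Changing the level structure does not change the abelian surfaces, so we may also assume that both curves lie in one component $X$.

Since $p$ splits, $A[p^\infty]=G_1\times G_2$, where $G_i=A[\mathfrak p_i^\infty]$ has height $2$ and dimension $1$. Let $Z_i\subset X$ be the divisor of the Hasse invariant of $G_i$. By the facts above, $Z=Z_1+Z_2$ is proper, and it is ample on $X^*$.

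If $x\notin Z_i$, then $G_{i,x}\cong\mu_{p^\infty}\times\mathbb Q_p/\mathbb Z_p$ and $\operatorname{End}^0(G_{i,x})=\mathbb Q_p\times\mathbb Q_p$. If $x\in Z_i$, then $\operatorname{End}^0(G_{i,x})$ is a division algebra. Here $\operatorname{End}^0=\operatorname{End}\otimes\mathbb Q$.

By the Serre–Tate theorem [Ka, Theorem 1.2.1], a deformation of $A_x$ is determined by the induced deformation of its $p$-divisible group. The action, polarization and level structure lift in at most one way. Hence the map
$$\widehat X_x\longrightarrow\operatorname{Def}(G_{1,x})\times\operatorname{Def}(G_{2,x})$$
is injective on tangent spaces. Both sides are formally smooth of dimension $2$, so it is an isomorphism. Thus $\widehat{\mathcal O}_{X,x}=k[[t_{1,x},t_{2,x}]]$, where $t_{i,x}$ is a parameter on $\operatorname{Def}(G_{i,x})$. We write $t_i$ when $x$ is understood.

### Partial Frobenius

We recall the usual construction (compare [Di, §6.1]). Choose $q=p^h$ such that $\mathfrak p_i^h=(\varpi_i)$, with $\varpi_i$ totally positive and $\varpi_1\varpi_2=q$. Let $\rho:A\to A'$ be the quotient by the kernel of the $q$-Frobenius of $G_1$.

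Give $A'$ the induced action and level structure. If $\lambda$ is the polarization of $A$, define $\lambda'$ by $\rho^*\lambda'=\varpi_1\lambda$. This is again an $\mathfrak a$-polarization: away from $\mathfrak p_1$ both $\rho$ and $\varpi_1$ are isomorphisms, and at $\mathfrak p_1$ we have $\lambda'=\varpi_2^{-1}\lambda^{(q)}$.

We obtain an $\mathbb F_p$-morphism $\phi:\mathcal H\to\mathcal H$ with
$$\phi^*A=A',\qquad \phi^*G_1\cong G_1^{(q)},\qquad \phi^*G_2\cong G_2 .$$
Following $\phi$ by its analogue for $\mathfrak p_2$ gives the $q$-Frobenius $\sigma$ of $\mathcal H$. So $\phi$ is finite and injective on points. It permutes each finite set $\mathcal H(\mathbb F_{q^m})$, and therefore every point is periodic under $\phi$.

Replace $q$ by a power and $\phi$ by the corresponding iterate. We may then assume that $\phi(X)=X$ and that $X,X^*,C,D$ are defined over $\mathbb F_q$.

The Hasse invariant of $G_1^{(q)}$ is the $q$-th power of that of $G_1$. Hence
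$$\phi^*Z_1=qZ_1,\qquad \phi^*Z_2=Z_2. \tag{1}$$

If $\mathcal G$ is the universal deformation of $G_{1,x}$, then $\mathcal G^{(q)}$ is classified by the relative Frobenius
$$\operatorname{Def}(G_{1,x})\to\operatorname{Def}(G_{1,x})^{(q)}=\operatorname{Def}(G_{1,x}^{(q)}).$$
On the deformation spaces of $G_2$, the map $\phi$ induces an isomorphism. Hence
$$\phi^*t_{1,\phi(x)}=\text{unit}\cdot t_{1,x}^{\,q},\qquad \phi^*t_{2,\phi(x)}=\text{unit}\cdot t_{2,x}. \tag{2}$$

For a divisor $B$ on $X$, put $C\cdot B=\deg\mathcal O(B)|_C$. We write $\phi^{n*}$ for $(\phi^n)^*$.

## 3. The proof

Lemmas 1 and 2 are stated for $C$ and apply equally to $D$.

**Lemma 1.** *We have $C\cdot Z_1>0$ and $C\cdot Z_2>0$.*

*Proof.* Since $C\not\subset Z$, we must show that $C$ meets each $Z_i$. By symmetry it suffices to treat $Z_1$. Suppose that $C$ misses $Z_1$.

By (1), the morphisms $\phi^n|_C:C\to X^*$ all have the same degree $C\cdot Z_2$ with respect to the ample divisor $Z$. They are therefore points of bounded height over the global field $\mathbb F_q(C)$, and by Northcott's theorem two of them coincide. Since $\phi$ is injective on points and $C$ is reduced, $\phi^r$ is the identity on $C$ for some $r\ge1$.

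The isogeny $A\to\phi^{r*}A$ now restricts to an $\mathcal O_F$-linear endomorphism $u$ of $A|_C$. At an ordinary point $x$, its kernel on $G_{1,x}\cong\mu_{p^\infty}\times\mathbb Q_p/\mathbb Z_p$ is $\mu_{q^r}$. No scalar has this kernel, so $u\notin F$. Thus
$$E=F[u]\otimes_F F_{\mathfrak p_2}$$
has dimension at least $2$ over $F_{\mathfrak p_2}=\mathbb Q_p$.

For every $x\in C$, the natural map $\operatorname{End}^0(A|_C)\otimes\mathbb Q_p\to\operatorname{End}^0(A_x[p^\infty])$ is injective. So $E$ embeds in $\operatorname{End}^0(G_{2,x})$. Taking $x$ ordinary gives $E\cong\mathbb Q_p\times\mathbb Q_p$. This algebra embeds in no division algebra, so $C$ misses $Z_2$ as well. That contradicts the ampleness of $Z$. ∎

**Lemma 2.** *A local equation $f\in k[[t_1,t_2]]$ of $C$ at a point $x$ is divisible by neither $t_1$ nor $t_2$.*

*Proof.* Suppose $t_i\mid f$, and choose $r\ge1$ with $\phi^r(x)=x$. By (2), $t_i$ also divides $\phi^{r*}f$. So $C$ and $\phi^{r*}C$ have infinite intersection multiplicity at $x$, and they share a component. Thus $\phi^r$ maps $C$ to itself, with some degree $\delta$. By (1),
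$$\delta\,(C\cdot Z_1)=q^r\,(C\cdot Z_1),\qquad \delta\,(C\cdot Z_2)=C\cdot Z_2 .$$
Lemma 1 gives $q^r=\delta=1$, which is absurd. ∎

For $x\in C$ and $y\in D$, let $f$ and $g$ be local equations of $C$ at $x$ and of $D$ at $y$. Put
$$a(x)=\operatorname{ord}f(t_1,0),\qquad b(y)=\operatorname{ord}g(0,t_2).$$
Both numbers are finite by Lemma 2.

**Lemma 3.** *If $\phi^n(x)=y$ and $q^n>a(x)b(y)$, then the intersection multiplicity of $C$ and $\phi^{n*}D$ at $x$ is at most $a(x)b(y)$.*

*Proof.* Write $a=a(x)$ and $b=b(y)$. The multiplicity is the length of the local ring $R=k[[t_1,t_2]]/(f,\phi^{n*}g)$. By (2), the two equations give the following relations in $R$:
$$t_1^{a}\in(t_2),\qquad t_2^{b}\in(t_1^{q^n}).$$
Hence $t_1^{ab}\in(t_1^{q^n})$. Since $q^n>ab$, this forces $t_1^{ab}=0$, and then $t_2^b=0$. So $R$ is a quotient of $k[[t_1,t_2]]/(f,t_2^b)$, which has length $ab$. ∎

**Lemma 4.** *We have $C\cdot\phi^{n*}D\to\infty$ as $n\to\infty$.*

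*Proof when $D$ is ample.* Choose $m\geq1$ such that $mD-Z_1$ is ample. By (1),
$$m\,(C\cdot\phi^{n*}D)\ \ge\ C\cdot\phi^{n*}Z_1=q^n\,(C\cdot Z_1),$$
and Lemma 1 applies. ∎

The Theorem is symmetric in $C$ and $D$, so this is the case considered in [AHS]. The general case is proved in Section 4.

**Proof of the Theorem.** Consider the set
$$P=\{(x,y)\in C\times D:\ y=\phi^n(x)\text{ for some }n\ge0\}.$$
If $P$ were finite, Lemma 3 would give
$$C\cdot\phi^{n*}D\le\sum_{(x,y)\in P}a(x)b(y)$$
for all large $n$, contradicting Lemma 4. So $P$ is infinite.

Let $(x,y)\in P$. Since $\phi$ is injective and commutes with $\sigma$, the $\sigma$-orbits of $x$ and $y$ have the same size $m$. These orbits lie in $C$ and $D$ respectively. Both $\phi$ and $\sigma$ are given by $\mathcal O_F$-linear isogenies of $p$-power degree, so $I$ contains the product of the two orbits. Each set $(C\times D)(\mathbb F_{q^m})$ is finite, so $m$ is unbounded on $P$. Thus $I$ contains $m\times m$ grids with $m$ arbitrarily large.

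Now let $Y\subsetneq C\times D$ be closed. There is an integer $M$ such that $Y$ contains at most $M$ of the fibres $\{x\}\times D$ and meets every other fibre in at most $M$ points. Then $Y$ contains no $m\times m$ grid with $m>M$. Hence $I\not\subset Y$, and $I$ is dense. ∎

## 4. Lemma 4 without ampleness

Let $V$ be the real vector space of divisors on $X$ with proper support. Its intersection form may be computed on any smooth compactification of $X$, so the Hodge index theorem applies to it.

The finite bijective map $\phi$ has degree $q$ by (2). Hence $\phi^*$ acts on $V$ and multiplies the form by $q$. Comparing with (1) gives $Z_1^2=Z_2^2=0$. Therefore $Z_1\cdot Z_2=Z^2/2>0$, and
$$V=\mathbb RZ_1\oplus\mathbb RZ_2\oplus W,\qquad W=\{Z_1,Z_2\}^\perp .$$
By (1), $W$ is stable under $\phi^*$. Since $W\subset Z^\perp$ and $Z^2>0$, the Hodge index theorem says that the form is negative semidefinite on $W$.

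Let $C'$ and $D'$ be the components of $C$ and $D$ in $W$. Then (1) gives
$$C\cdot\phi^{n*}D=\frac{q^n\,(C\cdot Z_1)(D\cdot Z_2)+(C\cdot Z_2)(D\cdot Z_1)}{Z_1\cdot Z_2}+C'\cdot\phi^{n*}D'.$$
By the Cauchy–Schwarz inequality, $(C'\cdot\phi^{n*}D')^2\le q^n\,(C'\cdot C')(D'\cdot D')$. Hence
$$C\cdot\phi^{n*}D=\frac{(C\cdot Z_1)(D\cdot Z_2)}{Z_1\cdot Z_2}\,q^n+O(q^{n/2}).$$
The leading coefficient is positive by Lemma 1. This proves Lemma 4, and so the Theorem, in general. ∎
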